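\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\title{Coisotropic actions on compact homogeneous K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the coisotropic actions of compact connected Lie groups on all compact homogeneous K\"ahler manifolds. The answer was known for Grassmannians and, more generally, for flag varieties of classical simple groups. We settle the exceptional groups and all the reducible manifolds.
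\end{abstract}

\section{Introduction and Preliminaries}

In this paper we determine the compact connected groups $K$ of isometries of a compact homogeneous K\"ahler manifold $M$ whose action is {\em coisotropic}, that is, has coisotropic principal orbits.

A flat factor is easily dealt with (Proposition \ref{flat}), so let $M$ be simply connected. Then $M=M_1\times\dots\times M_r$, where $M_i$ is a flag variety of the simple group ${\rm Aut}(M_i)^0$. By \cite{HW} the action is coisotropic exactly when $M$ is {\em spherical} for $H=K^\C$, meaning that a Borel subgroup of $H$ has an open orbit.

For projective spaces the problem was solved by Kac \cite{Kac}, Benson and Ratcliff \cite{BR} and Leahy \cite{Le}. Quadrics were studied by Podest\`a and Thorbergsson \cite{PT}, Grassmannians by Biliotti and Gori \cite{BG}, and the other irreducible Hermitian symmetric spaces by Biliotti \cite{Bi}. The strongest result so far is due to Avdeev and Petukhov \cite{AP1,AP2}, who treat every flag variety of a classical simple group. Their list for Grassmannians, which is the one we use, contains some cases missing from \cite{BG}. For exceptional groups the answer is known for Levi subgroups \cite{Li,St}, for symmetric subgroups \cite{HNOO}, and for maximal subgroups when the parabolic subgroup is maximal \cite{Ni}. For $r>1$ it is known for special families, such as products of projective spaces and diagonal actions on $G/P\times G/Q$ \cite{Li,St}. The general question is Problem 1.1 of \cite{AP1}, and the case of products is mentioned as open in \cite{GHY}. We answer it for every $M$, taking \cite{AP1,AP2} as known.

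Groups are considered up to finite coverings. Characters are written additively, with rational coefficients, and $H'$ is the derived group of $H$. Simple roots $\alpha_i$, fundamental weights $\w_i$ and coordinates $\e_i$ are those of Bourbaki. The standard parabolic subgroup $P_I$ has nilradical $\mf u_I$ and Levi subgroup $L_I$, whose simple roots are the $\alpha_i$ with $i\notin I$. Our first theorem finishes the irreducible case.

\begin{thm}\label{exc}
Let $G$ be an exceptional simple group and let $I\ne\emptyset$. A proper connected reductive subgroup $H$ is spherical on $G/P_I$ if and only if it is conjugate to one of the groups in Table $1$.
\end{thm}
\begin{center}{\bf Table 1}\end{center}
{\small
$$
\begin{array}{|c|c|l|}\hline
G&I&H\\ \hline\hline
G_2&\{1\},\{2\}&A_2\\ \hline
F_4&\{1\}&B_4,\ D_4\\
&\{2\},\{3\},\{4\},\{1,4\}&B_4\\ \hline
E_6&\{1\},\{6\}&F_4,\ C_4,\ D_5T,\ D_5,\ B_4T,\ D_4T^2,\ A_5A_1,\ A_5T,\ A_4A_1T,\ A_4A_1\\
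&\{2\}&F_4,\ D_5T,\ D_5,\ B_4T\\
&\{3\},\{5\}&F_4,\ D_5T,\ D_5\\
&\{1,6\}&D_5T\\
&\{1,2\},\{2,6\},\{1,3\},\{5,6\}&F_4\\ \hline
E_7&\{7\}&E_6T,\ D_6A_1,\ D_6T,\ B_5A_1,\ A_7,\ A_6T,\ A_6\\
&\{1\}&E_6T,\ E_6\\
&\{2\}&E_6T\\ \hline
\end{array}
$$}

Here $T$ is a one-dimensional torus. Most entries can be found in the papers quoted above. The new points are the completeness of the list and the actions of $D_4$ on $F_4/P_1$ and of $B_4T$ on $E_6/P_2$.

Now let $r$ be arbitrary, and write $H$ as the product of a torus $Z$ and of simply connected simple factors. We perform the following operations, in this order.
\begin{itemize}
\item[(a)] A factor $M_i$ on which $H$ has a fixed point is replaced by the tangent space at that point.
\item[(b)] A quadric $Q(V)\subset\PP(V)$, with $\dim V=5$ or $\dim V\ge7$, is replaced by $\PP(V_1)\times\PP(V_2)$ if $V$ is the orthogonal direct sum of two nonzero $H$-submodules $V_1,V_2$.
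\item[(c)] A projective space $\PP(V)$ is replaced by $V$, and $Z$ is enlarged by the scalars of $V$.
\item[(d)] Every module is written as a product of irreducible ones.
\end{itemize}
None of them affects sphericity. For (a) this is Lemma \ref{slice} below, and in (b) the rational map $Q(V)\to\PP(V_1)\times\PP(V_2)$ is dominant and generically finite. We call the resulting factors the {\em pieces} of the action. Each is an irreducible module or an irreducible flag variety. A simple factor of $H$ is {\em shared} if it acts nontrivially on more than one piece.

For a piece $Y$ we put $H_Y=H'_Y\times Z_Y$. Here $H_Y'$ is the product of the simple factors acting nontrivially on $Y$, and $Z_Y$ is a maximal torus of its centralizer in $\GL(Y)$ or ${\rm Aut}(Y)^0$, chosen to contain the image of $Z$. Thus characters of $Z_Y$ give characters of $Z$.

We call $Y$ {\em isolated} if no factor of $H_Y'$ is shared. An isolated $H_Y$-spherical piece has a family $\Xi(Y)$ of characters of $Z_Y$ with the following property (see Section 4): for a torus $Z_1\subset Z_Y$, the group $H'_Y\times Z_1$ is spherical on $Y$ exactly when $\Xi(Y)$ is linearly independent on $Z_1$. These pieces and their families are therefore given by the irreducible classification, namely by Table I in the Appendix, by \cite{AP1,AP2} and by Theorem \ref{exc}. Our main theorem is the following.

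\begin{thm}\label{main}
The action of $K$ on $M$ is coisotropic if and only if the following conditions hold.
\begin{itemize}
\item[(i)] No simple factor of $H$ acts nontrivially on more than two pieces.
\item[(ii)] Every isolated piece $Y$ is $H_Y$-spherical. Every other piece appears, with its shared factors, in Table $2$.
\item[(iii)] For every shared factor, the sets $I,J$ that Table $2$ attaches to its two pieces form a pair of Table {\rm II} in the Appendix.
\item[(iv)] The characters $\Xi(Y)$ of all the pieces and the characters $\Xi(I,J)$ of all the shared factors, listed together with repetitions, are linearly independent on a maximal torus of $H$.
\end{itemize}
\end{thm}
\begin{center}{\bf Table 2}\end{center}
{\footnotesize
$$
\begin{array}{|r|c|c|c|c|c|}\hline
&Y&H'_Y&I&\Xi(Y)&\text{conditions}\\ \hline\hline
1&\C^n\otimes\C^m&\SL(n)\times\SL(m)&1,\dots,m&\w_m+m\chi\text{ if }m\le n&n\ge2,\ m\ge1\\
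2&\C^2\otimes\C^{2m}&\SL(2)\times\Sp(2m)&1&\chi&m\ge2\\
3&\Lambda^2\C^n&\SL(n)&2,4,6,\dots&\w_{2i}+i\chi,\ 1\le i\le n/2&n\ge4\\
4&\C^{2n}&\Sp(2n)&1&\w_1+\chi&n\ge2\\
5&\C^{2n}&\SO(2n)&1&\w_1,\ \chi&n\ge4\\
6&\C^8&\Spin(7)&3&\w_3,\ \chi&\\
7&\C^{16}&\Spin(10)&1,5&\w_5+\chi,\ \w_1+2\chi&\text{highest weight }\w_5\\ \hline
8&S/P_I&S\text{ simple}&I&&\\
9&Gr(k,n+m)&\SL(n)\times\SL(m)&1,\dots,\min(k,m);\ k&\w_m+m\chi\text{ if }m\le k&n\ge2,\ m\ge1,\ 2\le k\le\frac{n+m}2\\
10&Gr(2,n+2m)&\SL(n)\times\Sp(2m)&1,2&\w_2+2\chi&n,m\ge2\\
11&Q(\C^n\oplus\C^{n*})&\SL(n)&1,2&\w_2+2\chi&n\ge4\\
12&\Sigma_n&\SL(n)&2,4,\dots,n-2;\ n-1&\w_{2i}+2i\chi,\ 1\le i<n/2&n\ge6\text{ even}\\
13&\Sigma_{n+1}&\SO(2n)&1,n&\w_1+\chi&n\ge4\\
14&\Sigma_{n+2}&\SL(2)\times\SO(2n)&1&\chi&n\ge3\\
15&\Sigma_{n+2}&\SO(4)\times\SO(2n)&1&&n\ge3\\
16&\Sigma_{n+3}&\SO(6)\times\SO(2n)&1,2,3&&n\ge2\\
17&E_6/P_1&\SL(6)\times\SL(2)&1,3,5&\w_1-2\w_3+\w_5&\\
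18&E_7/P_7&\SL(8)&2,4,6&\w_2,\ \w_4,\ \w_6&\\ \hline
19&IG(k,2n+2)&\SL(2)\times\Sp(2n)&1&&n\ge2,\ 2\le k\le n+1\\
20&Q(\C^2\otimes\C^{2n})&\SL(2)\times\Sp(2n)&1&&n\ge2\\
21&\Sigma_{n+2}&\SO(3)\times\SO(2n+1)&1&&n\ge3\\
22&\Sigma_6&\SO(4)\times\Spin(7)&1&&\\
23&E_6/P_1&\SL(2)\times\SL(6)&1&&\\
24&E_7/P_7&\SL(2)\times\Spin(12)&1&&\\ \hline
\end{array}
$$}

In Table 2, $IG(k,2n)$ is the symplectic Grassmannian and $\Sigma_m$ is one family of maximal isotropic subspaces of the orthogonal space $\C^{2m}$. In row 12 it is the family in $\C^n\oplus\C^{n*}$ which does not contain $\C^n$. In row 14 the group $\SL(2)$ is normal in $\SO(4)$.

The shared factor $S$, to which $I$ and the $\w_i$ refer, is the first factor of $H'_Y$, and no other factor is shared. For $\SO(4)$ this is to be read as follows. In row 15 either one or both of its factors $\SL(2)$ are shared, each with $I=\{1\}$. In row 22 the shared factor is the $\SL(2)$ which acts nontrivially on the closed orbit $\PP^1\times Q^6$. For $S=\SL(n)$ we put $\w_n=0$ and drop from $I$ the indices larger than $n-1$.

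We denote by $\chi$ the character of $Z_Y$ on $Y$ in rows 1--7, and on $\C^n$ in rows 9--12. In rows 9 and 10 we let $Z_Y$ act trivially on the other summand. In row 13, $\chi$ is the character on the isotropic line $\ell\perp\C^{2n}$ such that $\ell\oplus U\in Y$ for $U\in S/P_n$. In row 14 it is any nonzero character. Rows are understood up to isomorphism, and $I$ and $\Xi(Y)$ are transported accordingly. For instance, a dual module has the data obtained by the duality involution of the Dynkin diagram.

Row 15 gives indecomposable examples with any number of factors. Indeed ${\rm SU}(2)^r\times\prod\SO(2n_i)$ is coisotropic on $\prod_{i\in\mathbb Z/r}\Sigma_{n_i+2}$, $n_i\ge3$, when the $i$-th and the $(i+1)$-th copy of ${\rm SU}(2)$ act on the $i$-th factor through $\SO(4)$. Nothing of this kind happens for the manifolds of \cite{BG}.

\begin{cor}\label{grass}
Let $K$ act coisotropically on a product $M$ of $r\ge2$ Grassmannians, none of them a projective space. Suppose that the action of $H'$ is not a product of actions on two complementary sets of factors. Then $r=2$, and $(H',M)$ is one of the following:
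\begin{itemize}
\item[(1)] $\SL(n)$ on $Gr(j,n)\times Gr(k,n)$ or on $Gr(j,n)\times Gr(k,n+1)$;
\item[(2)] $\SL(n)\times H_1$ on $Gr(j,n)\times Gr(2,n+m_1)$;
\item[(3)] $\SL(2)\times H_1\times H_2$ on $Gr(k_1,2+m_1)\times Gr(k_2,2+m_2)$, with $k_i=2$ if $H_i\ne\SL(m_i)$.
\end{itemize}
Here $H_i$ is $\SL(m_i)$ or $\Sp(m_i)$. Each case occurs for a suitable centre.
\end{cor}

An arbitrary compact homogeneous K\"ahler manifold is a K\"ahler product $\mathbb T\times M$, with $\mathbb T$ a flat torus and $M$ simply connected \cite{Ma}. So the next statement completes the classification.

\begin{prop}\label{flat}
Let $K$ act isometrically on $\mathbb T\times M$, and let $K_0$ be the identity component of the kernel of $K\to\mathbb T$. The action is coisotropic if and only if the image of $K$ is a coisotropic subtorus of $\mathbb T$ and $K_0$ is coisotropic on $M$.
\end{prop}

We now collect the known results on which the proofs rest. From here on, reductive groups are connected, and varieties are smooth and irreducible.

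\begin{thm}[\cite{Kac,BR,Le}]\label{lin}
A module of a reductive group $H$ is spherical if and only if the following two conditions hold. First, the linear group defined by $H'$ is a direct product of linear groups of Table {\rm I}. Second, the characters in the last column of that table, collected over all these blocks, are linearly independent on the connected centre of $H$.
\end{thm}

We call these characters {\em essential}. In particular a block has at most two irreducible summands. The highest weights of the summands of a spherical module are also linearly independent, since a relation would give a nonconstant rational function invariant under a Borel subgroup.

\begin{thm}[\cite{Li,St}, see also \cite{Po}]\label{double}
Let $G$ be simple and $I,J\neq\emptyset$. Then $G/P_I\times G/P_J$ is $G$-spherical, or equivalently $G/P_I$ is $L_J$-spherical, if and only if $(I,J)$ is in Table {\rm II}, up to order and diagram automorphisms.
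\end{thm}

The family $\Xi(I,J)$ consists of the essential characters of the $L_{I\cup J}$-module $\mf u_I\cap\mf u_J$.

\begin{thm}[\cite{AP1,AP2}]\label{AP}
Let $L\subset\GL(V)$ be reductive.
\begin{itemize}
\item[(1)] If $L$ lies in $G=\SL(V)$ or $\Sp(V)$ and is spherical on some $G/P_I$, $I\ne\emptyset$, then it is spherical on $\PP(V)$.
\item[(2)] Let $L$ be spherical on a flag variety $X$ of $\SL(V)$ which is not a projective space. Then either $X$ is a Grassmannian and $L'$ is $\SO(V)$ or $\Spin(7)\subset\SL(8)$, or else $V=V_1\oplus\dots\oplus V_s$ with $s\le3$ and $L'$ is a product of groups $\SL(V_i)$ or $\Sp(V_i)$, one for each $i$.
\item[(3)] If $s=3$ in {\rm(2)}, then $X$ is a Grassmannian. It is $Gr(2,V)$ or its dual if some factor is $\Sp(V_i)$ with $\dim V_i\ge4$. If $L'=\Sp(V_1)$ and $\dim V_2=\dim V_3=1$, the centre of $L$ has dimension two modulo scalars.
\end{itemize}
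\end{thm}

We write $b(H)$ for the dimension of a Borel subgroup. A spherical $H$-variety $X$ satisfies the {\em dimensional condition} $b(H)\ge\dim X$.

\begin{lem}[{\cite[Corollary 2.4]{Pa2}}]\label{slice}
Let $X_0$ be an $H$-stable subvariety of an $H$-variety $X$. If one of $X$, the normal bundle of $X_0$ and its conormal bundle is spherical, then all three are, and so is $X_0$.

In particular, suppose that the stabilizer of $x\in X$ is parabolic with Levi subgroup $\Gamma$, and let $N=T_xX/T_x(Hx)$ be the {\em slice}. For every $H$-variety $W$, the product $X\times W$ is $H$-spherical if and only if $N\times W$ is $\Gamma$-spherical. The same holds with $N^*$ in place of $N$.
\end{lem}

The second part is the first one applied to $Hx\times W$, because the generic stabilizer of a Borel subgroup on $Hx$ is a Borel subgroup of $\Gamma$. The next lemma is a standard consequence of the local structure theorem \cite{BLV}; compare \cite{Pa1} and \cite{Ti}.

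\begin{lem}\label{generic}
Let $X$ be $H$-spherical. There are a Levi subgroup $L(X)$ of $H$ and a reductive group $R(X)$, with $L(X)'\subset R(X)\subset L(X)$, such that a product $X\times W$ is $H$-spherical if and only if $W$ is $R(X)$-spherical. No simple factor of $H$ acting nontrivially on $X$ lies in $L(X)$. For $X=H/P_I$ one can take $R(X)=L_I$.

If $X$ is a module, call {\em basic weights} the generators of the monoid of highest weights of its symmetric algebra. One can then take $L(X)=L_I$, where $I$ is the union of their supports, and for $R(X)$ the identity component of their common kernel.
\end{lem}

Indeed, for a suitable point $x$ of the open orbit of a Borel subgroup $B$, the group $B_x^0$ is a Borel subgroup of such an $R(X)$. If a simple factor $S$ lies in $L(X)$, the normal subgroup $B\cap S$ of $B$ fixes $Bx$ pointwise, and so $S$ acts trivially.

Our method is the following. As in \cite{BG} and \cite{AP2}, single actions are tested on the slice of a closed orbit. For products, Lemma \ref{generic} shows that a piece with a shared factor stays spherical under a proper Levi subgroup of $H_Y$, and this leaves only the pieces of Table 2. Each of them can be exchanged for a sum of line bundles over $S/P_I$, in the spirit of horospherical contraction \cite{Ti}. One slice then decides the whole product. A gluing along factors $\SL(2)$ like that of row 15 appears, for symplectic representations, in Knop's work \cite{Kn2}.

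Section 2 contains the proof of Theorem \ref{exc}. In Section 3 we find the pieces which can have a shared factor, with one subsection for each kind of piece. In Section 4 we prove Theorem \ref{main}, Corollary \ref{grass} and Proposition \ref{flat}. Tables I and II are in the Appendix.

\section{Proof of Theorem \ref{exc}}

The smallest flag varieties of $G_2,F_4,E_6,E_7,E_8$ have dimensions $5,15,16,27,57$. We descend through the lists of maximal reductive subgroups \cite{Dy} and keep the groups for which $b(H)$, shown in brackets, reaches this value.

In $G_2$ only $A_2$ (5) survives, and in $F_4$ only $B_4$ (20) and $D_4$ (16).

In $E_6$ the maximal ones are $F_4$ (28), $D_5T$ (26), $A_5A_1$ (22) and $C_4$ (20). The proper subgroups of $C_4$ are too small, and the surviving proper subgroups of $F_4$ lie in $B_4\subset D_5$. A subgroup of $D_5T$ must project in $D_5$ onto $D_5$, $B_4$, $D_4T$, $D_4$ or $A_4T$. A subgroup of $A_5A_1$ must project in $A_5$ onto $A_5$, $A_4T$ or $A_4$.

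In $E_7$ the maximal ones are $E_6T$ (43), $D_6A_1$ (38), $A_7$ (35) and $F_4A_1$ (30). The admissible projections to the first factor are, respectively, $E_6,F_4,D_5T$; $\ D_6,B_5,D_5T,D_5$; $\ A_7,A_6T,A_6$; and $F_4$.

In $E_8$ the maximal ones are $E_7A_1$ (72) and $D_8$ (64).

Hence either $H$ lies between a Levi subgroup of $G$ and its derived group, or it is one of
\begin{equation}\label{list}
\begin{array}{c}
A_2\subset G_2;\qquad B_4,\ D_4\subset F_4;\qquad F_4,\ C_4,\ A_5A_1,\ B_4T,\ B_4\subset E_6;\\
D_6A_1,\ A_7,\ B_5A_1,\ B_5T,\ B_5,\ F_4A_1,\ F_4T,\ F_4\subset E_7;\qquad\text{a subgroup of $E_7A_1$ or $D_8$ in $E_8$}.
\end{array}
\end{equation}

\subsection{The case $L_J'\subset H\subset L_J$}
Here $H$ is the connected common kernel of linearly independent characters $\xi_1,\dots,\xi_s$ of $L_J$. Consider
$$\Big(G\times_{P_J}\bigoplus\C_{\xi_i}\Big)\times G/P_I.$$
By Lemmas \ref{slice} and \ref{generic}, applied to the first factor, this variety is $G$-spherical exactly when $G/P_I$ is $H$-spherical. On the other hand, its slice at the base point is $(\mf u_I\cap\mf u_J)^*\oplus\bigoplus\C_{\xi_i}$. So $H$ is spherical on $G/P_I$ if and only if $(I,J)$ is in Table II and $\Xi(I,J),\xi_1,\dots,\xi_s$ are linearly independent.

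The last nine rows of Table II now give the Levi subgroups in Table 1. They also show that the centre can be reduced only for $D_5$ with $I=\{1\},\{2\},\{3\},\{5\},\{6\}$, for $A_4A_1$ with $I=\{1\},\{6\}$, for $E_6$ with $I=\{1\}$, and for $A_6$ with $I=\{7\}$.

\subsection{The remaining groups}
For the groups (\ref{list}) the dimensional condition leaves only the following sets $I$, with $\dim G/P_I$ in brackets:
$$
\begin{array}{ll}
G_2:\ \{1\},\{2\}\ (5);&F_4:\ \{1\},\{4\}\ (15),\ \ \{2\},\{3\},\{1,4\}\ (20);\\
E_7:\ \{7\}\ (27),\ \ \{1\}\ (33);&E_8:\ \{8\}\ (57);\\
\multicolumn{2}{l}{E_6:\ \{1\}\ (16),\ \ \{2\}\ (21),\ \ \{1,6\}\ (24),\ \ \{3\}\ (25),\ \ \{1,2\},\{1,3\}\ (26).}
\end{array}
$$
In $E_6$ we have omitted the images under the diagram automorphism, which preserves the conjugacy class of each group in (\ref{list}). We compute the following slices. Essential characters are given up to nonzero multiples, $\tau$ is a nonzero character of $T$, and $\nu=\frac12\sum\e_i$.
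{\small
$$
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
G&H&I&Hx&\Gamma'&N^*&\text{essential characters}&\text{spherical}\\ \hline\hline
G_2&A_2&1&&A_1&\C\oplus\C^2&2\alpha_1+\alpha_2&\text{yes}\\
&&2&&1&\C\oplus\C&\alpha_1+\alpha_2,\ 2\alpha_1+\alpha_2&\text{yes}\\
F_4&B_4&2&&A_1A_1&\C^2\oplus(\C^2\otimes\C^2)&\e_1+\e_2+\e_3,\ \e_1&\text{yes}\\
&&3&&A_2&\C\oplus\C^3\oplus\C^{3*}&\nu,\ \e_1&\text{yes}\\
&&1,4&&C_2&\C^4\oplus\C^4&\e_1+\e_2,\ \e_1-\e_2&\text{yes}\\
&D_4&1&&A_1A_1A_1&\C^2\oplus\C^2\oplus\C^2\text{ (three blocks)}&\text{none}&\text{yes}\\
&&4&&A_3&\C\oplus\C^4\oplus\C^{4*}&\e_1,\ \e_1&\text{no}\\
E_6&F_4&1,2&&C_2&\C\oplus\C\oplus\C^4&\e_1,\ \e_2&\text{yes}\\
&&1,3&&A_2&\C\oplus\C\oplus\C^3&\e_1,\ \nu&\text{yes}\\
&&1,6&&B_3&\C\oplus\C^8&\e_1,\ \e_1&\text{no}\\ \hline
E_6&C_4&1&IG(2,8)&A_1B_2&\C^5&\e_1+\e_2&\text{yes}\\
&B_4T&1&\text{point}&B_4&\C^{16}&\tau&\text{yes}\\
&&2&\Sigma_5&A_3&\C\oplus\C^4\oplus\Lambda^2\C^4&\tau+\nu,\ \tau&\text{yes}\\
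&A_5A_1&2&\PP^1&A_5&\Lambda^3\C^6&\text{not in Table I}&\text{no}\\
E_7&B_5A_1&7&\Sigma_6&A_4A_1&\C^2\oplus(\C^2\otimes\C^5)&\nu&\text{yes}\\
&B_5T&7&\Sigma_6&A_4&\C\oplus\C\oplus\C^5\oplus\C^5&\nu+\tau,\ \nu-\tau,\ \tau&\text{no}\\
&F_4A_1&7&\PP^1&F_4&\C^{26}&\text{not in Table I}&\text{no}\\
&D_6A_1&1&\PP^1&D_6&\C^{32}&\text{not in Table I}&\text{no}\\
&A_7&1&A_7/P_{1,7}&A_5&\Lambda^3\C^6&\text{not in Table I}&\text{no}\\
E_8&E_7A_1&8&\PP^1&E_7&\C^{56}&\text{not in Table I}&\text{no}\\
&D_8&8&D_8/P_2&A_1D_6&\C^{32}&\text{not in Table I}&\text{no}\\ \hline
\end{array}
$$}

In the first ten rows $x$ is the base point. When $H$ has maximal rank, the weights of $N^*$ are the roots of the nilradical of $\mf g_x$ which are not roots of $H$. For $F_4\subset E_6$ they are the short roots of $F_4$ whose two preimages both occur in $\mf u_I$. The rows of $B_4$ and $B_5$ are restrictions of the slices of $D_5T$ and $D_6A_1$, since $B_{m-1}$ is transitive on $\Sigma_m$. For $F_4A_1$ we take a fixed point of $E_6T\supset F_4T$, with tangent space $\C\oplus\C^{26}$. For $C_4$, the slice is a five-dimensional submodule of the normal space of $IG(2,8)$ in $\PP(\Lambda^2_0\C^8)$, whose summands have dimensions $1,1,5,8$.

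The row of $B_4T$ with $I=\{1\}$ also excludes $B_4\subset E_6$. The groups $A_5A_1$ on $E_6/P_1$ and $D_6A_1$, $A_7$ on $E_7/P_7$ are spherical, because they contain spherical Levi subgroups. Every other case follows from the dimensional condition and from the fact that sphericity passes to larger groups and to smaller sets $I$. This proves Theorem \ref{exc}.

\section{The pieces with a shared factor}

\begin{prop}\label{cut}
Let $Y$ be a piece and let $L$ be a proper Levi subgroup of $H_Y$ which is spherical on $Y$. Call a simple factor of $H_Y$ {\em cut} if it is not contained in $L$. Then $Y$ appears in Table $2$, with the cut factors in the role of the shared ones.
\end{prop}

For the classical flag varieties this could be extracted from the lists of \cite{AP1,AP2}. We give a proof which uses only the results stated in Section 1. In this section we write $H$ for $H_Y$. We let $S$ be a cut factor and $\lambda$ a nontrivial one-parameter subgroup of $S$ which is central in $L$.

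If $Y$ is a flag variety we put $G={\rm Aut}(Y)^0$. We assume $H\ne G$, since $H=G$ is row 8. Let $C$ be a minimal Levi subgroup of $G$ containing $L$. Its centre contains the connected centre of $L$. Thus $C\ne G$, and $(Y,C)$ is given by Table II. If $C$ is a maximal Levi subgroup, the two connected centres coincide, and so $\mf h\cap\mf c=\mf l$. In that case $C$ defines a grading $\mf g=\bigoplus\mf g_i$ whose terms of nonzero degree are irreducible $C$-modules.

\subsection{The linear case}
Let $S$ be $\SL(U)$ or $\Sp(U)$. By Lemma \ref{generic}, $Y\times S/P$ is $H$-spherical for some proper parabolic subgroup $P$. So the projection of $R(Y)$ to $S$ is spherical on $S/P$, and then on $\PP(U)$ by Theorem \ref{AP}(1). Hence $Y\oplus U$ is in Table I, which gives rows 1--4. If both factors in row 1 were cut, the same argument applied twice would give a block with three summands.

For the other groups $S$, Table I shows that $H'=S$. If $Y$ is the vector representation of $\SO(n)$ and $\lambda$ has a zero weight, then $L$ has two independent semi-invariant quadratic forms of the same weight. So $n$ is even, which is row 5. The dimensional condition excludes $G_2$ on $\C^7$ and $\Spin(9)$ on $\C^{16}$. For $E_6$ it forces $L'=D_5$, and $\C\oplus\C^{10}\oplus\C^{16}$ is not spherical. Only rows 6 and 7 remain.

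\subsection{The case $G=\SL(V)$}\label{typeA}
Theorem \ref{AP}(2) applies both to $H$ and to $L$, and $L$ is reducible on $V$. The factor $S$ acts nontrivially on a single irreducible $H$-submodule $U$. Write $U=U_+\oplus U_0\oplus U_-$ according to the sign of the weights of $\lambda$.

Suppose $S\neq\SL(U)$. Then $\dim U\ge4$ and $H'$ preserves a nondegenerate form on $U$, so $U_+$ and $U_-$ are dual $L'$-modules. No simple factor of $L'$ acts on two summands, so $L'$ is trivial on $U_\pm$. There are at most three summands, so $\dim U_\pm=1$, $V=U$ and $L'=\Sp(U_0)$. The centre of $L$ then has dimension one modulo scalars, against Theorem \ref{AP}(3).

Hence $S=\SL(U)$, with $U\ne V$. Since $U$ is reducible under $L$, the module $V$ has exactly three $L$-summands and $V/U$ is $L$-irreducible. So no other factor is cut, and Theorem \ref{AP}(3) gives rows 9 and 10. We have not used here that $H$ has no fixed point.

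\subsection{The case $G=\Sp(V)$}
Let $\dim V=2n+2$. If $n=1$, Table II leaves only the quadric, which is treated in the next subsection. So let $n\ge2$. If $C=\GL(n+1)$, then $Y=IG(n+1,2n+2)$, and the dimensional condition gives $L=C$, whence $H=G$.

Otherwise $V=\C e_+\oplus\C e_-\oplus V_0$, $C=\C^*\times\Sp(V_0)$ and $Y=IG(k,2n+2)$ with $k\ge2$. Let $\pm t$ be the weights of $e_\pm$. By the minimality of $C$, the space $V_0$ has no nonzero isotropic $L$-submodule.

Suppose that $V_0$ is reducible. Then $L\subset\C^*\times\Sp(V_1)\times\Sp(V_2)$, and we show that this last group is not spherical. The cotangent space of $Y$ at $U$ is $S^2U\oplus(U\otimes U^\perp/U)$. We use nonzero isotropic subspaces $U_i\subset V_i$, with highest weights $u_i$.
\begin{itemize}
\item For $k=2$ take $U=U_1\oplus U_2$. Then $N^*$ has summands with highest weights $u_1\pm t$, $u_2\pm t$.
\item For $k\ge3$ take $U=\C e_+\oplus U_1\oplus U_2$. Then $N^*$ has summands with highest weights $2t$, $t+u_1$, $t+u_2$, $u_1+u_2$.
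\end{itemize}
In both cases the weights are linearly dependent.

So $V_0$ is irreducible, and $\PP(V_0)$ is spherical by Theorem \ref{AP}(1). The only irreducible symplectic modules in Table I are the standard ones of the symplectic groups, hence $L=C$. Therefore $\mf h=\mf g_{-2}+\mf g_0+\mf g_2$, which is row 19.

\subsection{The case of a quadric}
Let $Y=Q(V)$, with $\dim V=5$ or $\dim V\ge7$. By (b), either $V$ is irreducible or $V=W\oplus W^*$ with $W$ irreducible and isotropic. The quadric $Q(W\oplus W^*)$ maps rationally onto the variety of flags formed by a line and a hyperplane of $W$. In the second case, Subsection \ref{typeA} applied to this flag variety gives $H'=\SL(W)$, which is row 11.

Let $V$ be irreducible and $H'\ne S$. Then $V=W_1\otimes W_2$, where $S$ acts on $W_1$ and the other factors on $W_2$. Split $V=V_+\oplus V_0\oplus V_-$ by means of $\lambda$. If $V_0\ne0$, operations (b) and (c) applied to the centralizer of $\lambda$ in $H$ give a spherical module in which one simple factor acts on three summands. This is impossible, so $V_0=0$. The centralizer of $\lambda$ is then spherical on the line-hyperplane flags of $V_+=(W_1)_+\otimes W_2$. Theorem \ref{AP}(2) forces $\dim (W_1)_+=1$. Thus $S=\SL(2)$, $W_1=\C^2$, and the rest of $H'$ is $\Sp(W_2)$. Since this holds for every cut factor $S$, we are in row 20.

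For $H=S$ we use the list of irreducible representations of a simple group $S$ of degree less than $\dim S$ \cite{AVE}. The orthogonal ones have image $\SO(V)$ or are
\begin{equation}\label{orth}
(\Spin(7),\C^8),\quad(\Spin(9),\C^{16}),\quad(G_2,\C^7),\quad(F_4,\C^{26}),\quad(\Sp(2l),\Lambda_0^2\C^{2l}),\ l\ge3.
\end{equation}
We have $\dim V\le b(L)+2$. This excludes $\SL(2)$ and gives $\dim V\le b(S)$, so $V$ is in (\ref{orth}). In the last four cases $b(L)$ is at most $13$, $3$, $13$, $l^2-l+1$, while $\dim Y$ is $14$, $5$, $24$, $2l^2-l-3$. The remaining group $\Spin(7)$ is transitive on $Q^6$, which is row 8.

\subsection{The case $Y=\Sigma_m$, $m\ge5$}\label{spinor}
Until the last paragraph of this subsection we enlarge $L$ to a maximal Levi subgroup of $H$ in which $S$ is still cut. Table II leaves two possibilities for $C$.

\medskip\noindent
{\bf(1)} {\em $C$ is $\GL(m)$ or $\GL(1)\times\GL(m-1)$.} The variety $Y$ contains $Gr(2,m)$ or $Gr(3,m)$ as a $\GL(m)$-orbit, and we apply Theorem \ref{AP}(2) to it. If $L'$ is $\SO(m)$, $\Spin(7)$, $\Sp(m)$ or $\Sp(m-1)$, then
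$$b(L)\le \tfrac14m(m+2)+1<\tfrac12m(m-1)=\dim Y.$$
So $L'$ is $\SL(m)$ or $\SL(m-1)$. Its connected centralizer in $G$ is a torus, hence $H'$ is simple, of rank at least $m-1$. The proper simple subgroups of $\SO(2m)$ of such rank are $\SO(2m-1)$, $\SO(2m-2)$ and $\SL(m)$. The first is transitive (row 8) and the second is row 13. The third gives row 12, since $H$ has no fixed point.

\medskip\noindent
{\bf(2)} {\em $V=V_+\oplus V_-\oplus V_0$, with $V_\pm$ isotropic of dimension $j\le3$, and $C$ is $\GL(V_+)\times\SO(V_0)$ or, for $j=2$, $(\C^*)^2\times\SO(V_0)$.} Put $\dim V_0=2q$. Again $V_0$ has no nonzero isotropic $L$-submodule, and hence no submodule of dimension two.

Suppose that $V_0=V'\perp V''$ is an $L$-stable splitting, with dimensions $2a+\delta\le 2a'+\delta$, where $\delta\in\{0,1\}$. Take maximal isotropic subspaces $U'\subset V'$, $U''\subset V''$ and a point $V_+\oplus U'\oplus U''\oplus\C^\delta$ of $Y$. For the group $\GL(V_+)\times\SO(V')\times\SO(V'')$ we find
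\begin{equation}\label{spinslice}
N^*=\Lambda^2V_+\oplus\big(V_+\otimes(U'\oplus U''\oplus\C^\delta)\big)\oplus(U'\otimes U'').
\end{equation}
This module is not spherical in the following cases.
\begin{itemize}
\item If $\delta=0$, then $a\ge2$ and there is a block with three summands.
\item If $\delta=1$ and $a\ge1$, the highest weights $v+u'$, $v+u''$, $v$, $u'+u''$ of the last four summands are dependent.
\item If $\delta=1$, $a=0$ and $j=3$, then $\SL(3)$ acts on three summands.
\item If $\delta=1$, $a=0$ and $j=2$, the central characters of $V_+$ and $\Lambda^2V_+$ are both essential, and they are proportional.
\end{itemize}
So $V_0$ contains an irreducible submodule $V_1$ such that either $V_1=V_0$, or $j=1$ and $\dim V_1=2q-1$.

Let $L_2$ be the image of $L$ in $\SO(V_1)$. The dimensional condition gives
$$b(L_2)\ge\tfrac12m(m-1)-\tfrac12j(j+1)=\tfrac12(q-1)(q+2j).$$
For $q\le3$, where $j\geq 5-q$, this forces $L_2=\SO(V_1)$. Let $q\ge4$. If $L_2$ is not simple, it lies in a tensor product of two orthogonal or two symplectic groups, so $b(L_2)\le2+q(q+2)/4$. This is too small. If $L_2$ is simple, then $b(L_2)>\dim V_1$. Checking (\ref{orth}) against the inequality, we are left with $L_2=\SO(V_1)$, or with $L_2=\Spin(7)$, $q=4$, $j\le2$. In all cases $L=L_1\times L_2$ with $L_1\subset\GL(V_+)$. Indeed either $L_2$ is simple and of larger dimension than $\GL(3)$, or $q=2$ and the dimensional condition gives $L=C$.

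\medskip\noindent
{\bf(2.a)} $L_2=\SO(V_1)$. Decompose $\mf{so}(V)=\mf{so}(V_1)\oplus(V_1\otimes V_1^\perp)\oplus\mf{so}(V_1^\perp)$. The reductive algebra $\mf h$ meets the middle term in $V_1\otimes A$, with $A$ nondegenerate and $L$-stable. Hence $H=\SO(V_1\oplus A)\times H_1$, where $H_1$ acts on the orthogonal complement of $V_1\oplus A$.

Let $A\ne0$. Then $S=\SO(V_1\oplus A)$, and $\lambda$ lies in $\SO(A)$, so $\dim A\ge2$. If $j=3$, the $L$-modules $V_\pm$ are irreducible and inequivalent, so $A=V_1^\perp$ and $H=G$. If $j\le2$, then $H'$ is $\SO(2m-1)$ or $\SO(2m-2)$, which are rows 8 and 13.

Let $A=0$, so that $L_1$ is a proper Levi subgroup of $H_1\subset\SO(V_1^\perp)$. For $j=1$ we get $H_1=\SO(3)$, which is row 21. For $j\ge2$ the dual slice $\Lambda^2V_+\oplus(V_+\otimes\C^q)$ is spherical under $L_1\times\GL(q)$. By Table I, $L_1$ has rank two if $j=2$, and $L_1=\GL(3)$ if $j=3$. In the first case $H_1$ is $\GL(2)$ or $\SO(4)$, and in the second it is $\SO(6)$. These are rows 14, 15 and 16.

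\medskip\noindent
{\bf(2.b)} $L_2=\Spin(7)$. A larger simple group having $B_3$ as a factor of a Levi subgroup is of type $B_l$ or $F_4$. It has no representation of degree at most $12$ in which this factor acts by the spin representation. So $L_2$ is normal in $H$, and $S\subset\SO(V_+\oplus V_-)$. Hence $j=2$ and $m=6$. The dimensional condition gives $L_1=\GL(2)$, so $H=\SO(4)\times\Spin(7)$, and $S$ is the factor of $\SO(4)$ which moves $V_+$.

The subspaces $U\subset V_0$ with $V_+\oplus U\in Y$ form a quadric $Q^6$ in one of the two half-spin representations of $\Spin(8)$. On one of these quadrics $\Spin(7)$ is transitive, and on the other it has a closed orbit $Q^5$. In the second case $L$ has the dual slice $\C\oplus\Lambda^2V_+\oplus(V_+\otimes\C^4)$, with $\Gamma=\GL(2)\times\C^*\times\Sp(4)$. There are three essential characters on a two-dimensional centre, so $L$ is not spherical. In the first case $\Gamma=\GL(2)\times\GL(3)$ and
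$$N^*=\Lambda^2V_+\oplus(V_+\otimes\C_\nu)\oplus(V_+\otimes\C^3),$$
where $\nu$ is the highest spin weight. If $v$ is the central character of $V_+$, the essential characters are $2v$ and $v+\nu$. So $L$ is spherical, and this is row 22.

\medskip
It remains to see when several factors can be cut at once. By the list just obtained, the only candidates besides the two factors of $\SO(4)$ in row 15 are $\SO(6)$ together with a second factor, in $\SO(6)\times\SO(4)$ or in $\SO(6)\times\SO(6)$. There $b(L)\le9<\dim\Sigma_5$ and $b(L)\le12<\dim\Sigma_6$ respectively, so they do not occur.

\subsection{The other flag varieties of $\SO(V)$}
Let $\dim V\ge7$ be $2m$ or $2m+1$, and let $Y$ be neither a quadric nor $\Sigma_m$. Then $Y$ maps onto the Grassmannian $OG(k,V)$ of isotropic $k$-planes for some $1\le k\le m-1$. By Table II, and by triality when $\dim V=8$, either $C=\SO(2)\times\SO(V_0)$, or $V=W\oplus W^*$ and $C=\GL(W)$ with $m\ge5$. We show that neither case occurs.

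In the first case, if $V_0$ is $L$-irreducible, so are $\mf g_{\pm1}$. Since $\mf h\not\subset\mf c$, this gives $H=G$. Otherwise $V_0=V_1\perp V_2$ with $L$-stable summands. Let $p$ be the projection to $V_1$. The conormal space of $OG(k,V_0)$ in $OG(k,V)$ at $U$ is $U\oplus U$, and $\SO(2)$ acts on the two copies with opposite weights. The scalar product $(u,u')\mapsto(pu,pu')$ is a nonconstant $L$-invariant function on each component of the conormal bundle. This contradicts Lemma \ref{slice}.

In the second case $L$ is irreducible on $W$. It suffices to prove $L'=\SL(W)$, for then $L=C$ and $H=G$. If $Y$ maps onto $\Sigma_m$, this was shown in Subsection \ref{spinor}(1). Otherwise, by Table II, $Y$ maps onto $OG(k,V)$ with $k=2$ or $3$. This variety contains, as a $\GL(W)$-orbit, the variety of flags of dimensions $1$ and $m-k+1$ in $W$. So $L'$ is $\SL(W)$ or $\Sp(W)$. In the latter case take a $k$-plane $U\subset W$ which is isotropic for the symplectic form. Then $N^*$ contains $\Lambda^2U$, $\Lambda^2U$ and $\C$, on which the scalars of $W$ act with weights $2$, $0$ and $2$. The three highest weights are dependent, a contradiction.

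\subsection{The exceptional case}
Both $L$ and $H$ are in the same row of Table 1. The only pairs in which $L$ is a proper Levi subgroup of $H$ are
$$D_4T^2\subset D_5T,\quad A_4A_1T\subset A_5A_1,\quad A_5T\subset A_5A_1$$
on $E_6/P_1\cong E_6/P_6$, and $A_6T\subset A_7$, $D_6T\subset D_6A_1$ on $E_7/P_7$. In the first pair $H$ has a fixed point. The others are rows 17, 23, 18 and 24. This proves Proposition \ref{cut}.

\section{Proof of Theorem \ref{main}}

\subsection{The data in Table 2}
For a piece $Y$ let $A_Y$ be the product of $Z_Y$ and of the shared factors of $H_Y$. We say that a reductive subgroup $R\subset A_Y$ {\em represents} $Y$ if, for every reductive group $E$ and every $(A_Y\times E)$-variety $W$,
$$Y\times W\text{ is $(H_Y\times E)$-spherical}\iff W\text{ is $(R\times E)$-spherical}.$$
If $Y$ is $H_Y$-spherical, the projection of $R(Y)$ to $A_Y$ represents it, by Lemma \ref{generic}. By Lemma \ref{slice}, so does the projection of $R(N)$ or $R(N^*)$, for the slice $N$ of any closed orbit of a flag variety $Y$.

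For an isolated $H_Y$-spherical piece, $R$ is a subtorus of $Z_Y$. We let $\Xi(Y)$ be a basis of the characters vanishing on it. Lemma \ref{replace} below, with $W$ a point, shows that this family has the property stated in Section 1.

\begin{lem}\label{data}
Each piece of Table $2$ is $H_Y$-spherical. It is represented by the connected common kernel of $\Xi(Y)$ in $L_I\times Z_Y$, where one takes a group $L_I$ for each shared factor.
\end{lem}
\begin{proof}
Row 8 is contained in Lemma \ref{generic}. In the other rows up to 18 we use a spherical $\Gamma$-module, which is $Y$ itself (with $\Gamma=H_Y$), a slice, or the dual of a slice. Let $\Gamma\cap S=L_{I_0}$. By Lemma \ref{generic}, $I$ is the union of $I_0$ and of the supports in $S$ of the basic weights. The family $\Xi(Y)$ is a basis of those linear combinations of the basic weights which vanish on the maximal torus of the unshared factors.

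The basic weights are known \cite{Kn}. With primes for the second factor, in rows 1--7 they are
$$
\begin{array}{lll}
1:\ \w_i+\w_i'+i\chi\ \ (i\le\min(n,m));\quad&2:\ \w_1+\w_1'+\chi,\ \ \w_2'+2\chi,\ \ 2\chi;\quad&3:\ \w_{2i}+i\chi\ \ (i\le n/2);\\
4:\ \w_1+\chi;&5:\ \w_1+\chi,\ \ 2\chi;&6:\ \w_3+\chi,\ \ 2\chi;\\
7:\ \w_5+\chi,\ \ \w_1+2\chi.&&
\end{array}
$$
This gives the first block of the table. In rows 9--18 we meet the same modules again.
{\small
$$
\begin{array}{|c|c|c|c|c|}\hline
\text{row}&\text{closed orbit}&I_0&N\text{ or }N^*&\text{basic weights}\\ \hline\hline
9,\ k\le n&Gr(k,n)&k&\C^k\otimes\C^{m*}&\w_i+i\chi+\w'_{m-i},\ \ i\le\min(k,m)\\
9,\ k>n&Gr(k,m)&\emptyset&\C^n\otimes\C^{k*}&\w_i+i\chi+\eta_i,\ \ i\le n\\
10&Gr(2,n)&2&\C^2\otimes\C^{2m}&\w_1+\chi+\w_1',\ \ \w_2+2\chi+\w_2',\ \ \w_2+2\chi\\
11&\PP(\C^n)&1&\C\otimes\C^{n-1}&\w_2+2\chi\\
12&Gr(n-1,n)&n-1&\Lambda^2\C^{n-1}&\w_{2i}+2i\chi,\ \ i<n/2\\
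13&\Sigma_n&n&\ell\otimes\C^n&\w_1+\chi\\
14&\Sigma_n&\emptyset&\Lambda^2\C^2\oplus(\C^2\otimes\C^n)&2\chi,\ \ \w_1+\chi+\eta_1,\ \ 2\chi+\eta_2\\
15,\ 16&\Sigma_j\times\Sigma_n,\ j=2,3&j&\C^j\otimes\C^n&\e_1+\dots+\e_i+\eta_i,\ \ i\le\min(j,n)\\
17&\PP^5\times\PP^1&1&\Lambda^2\C^5&\w_3+\w_1',\ \ \w_1+\w_5+2\w_1'\\
18&Gr(2,8)&2&\Lambda^2\C^6&\w_4,\ \ \w_2+\w_6,\ \ 2\w_2\\ \hline
\end{array}
$$}
The $\eta_i$ are linearly independent weights of the unshared factor; in the second line we use that $k>n$ implies $k<m$. In rows 15 and 16 the indices refer to $\SO(2j)$, and the projection to this group is its maximal torus. In rows 17 and 18 the weights of $N^*$ are $\w_1'+\e_1+\e_a+\e_b$ with $2\le a<b$, and $\e_1+\e_2+\e_a+\e_b$ with $3\le a<b$. Eliminating the $\w'_i$ and the $\eta_i$ we obtain the second block of Table 2.

In rows 19--24 we have $A_Y=\SL(2)$. In each of them $Y$ remains spherical when this factor is replaced by its maximal torus:
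\begin{itemize}
\item In rows 19, 23 and 24 we get a Levi subgroup of $G$ which is listed in Table II.
\item In row 20 the slice of $\PP(\C^{2n})$ is $\C\oplus\C^{2n-2}$, and in row 21 the module (\ref{spinslice}) is $\C\oplus\C^n$. In both, the only essential character is that of $\C$, and it is nonzero.
\item Row 22 was checked in Subsection \ref{spinor}(2.b).
\end{itemize}
So $Y\times\PP^1$ is spherical, and the projection of $R(Y)$ to $\SL(2)$ is nontrivial. It lies in a maximal torus by Lemma \ref{generic}, and therefore equals it.
\end{proof}

\subsection{Reduction to a single slice}
Let $Y$ satisfy (ii), and put
$$Y^\flat=A_Y\times_{P_I\times Z_Y}\bigoplus_{\xi\in\Xi(Y)}\C_\xi .$$
This is a sum of line bundles over $S/P_I$. The base is a point if $Y$ is isolated, and it is $\PP^1\times\PP^1$ if $Y$ has two shared factors. The group $H$ acts on $Y^\flat$ through $A_Y$.

\begin{lem}\label{replace}
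Let $W$ be an $H$-variety on which the unshared simple factors of $H_Y$ act trivially. Then $Y\times W$ is $H$-spherical if and only if $Y^\flat\times W$ is.
\end{lem}
\begin{proof}
By Lemmas \ref{slice}, \ref{generic} and \ref{data}, the same group $R$ represents $Y$ and $Y^\flat$. Let $E$ be the product of $Z$ and of the simple factors acting trivially on $Y$, and let $\varphi:Z\to Z_Y$ be the given homomorphism. Put $\widetilde W=W\times Z_Y$. We let $Z_Y$ act trivially on $W$, and we let $(z,y)\in Z\times Z_Y$ act on the second factor as translation by $y\varphi(z)^{-1}$. Then $\widetilde W$ is an $(A_Y\times E)$-variety.

The stabilizer of $1\in Z_Y$ in $H_Y\times E$ is a copy of $H$, and it acts on the fibre $Y\times W$ in the original way. Since the central torus is transitive on $Z_Y$, the variety $Y\times W$ is $H$-spherical exactly when $Y\times\widetilde W$ is $(H_Y\times E)$-spherical. This means that $\widetilde W$ is $(R\times E)$-spherical. The same holds for $Y^\flat$.
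\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the product of the pieces is spherical. Then so is every partial product.

Assume that $S$ acts nontrivially on three pieces. By Lemma \ref{generic}, a factor $Y$ of a spherical product may be replaced by $H/P$, where $P$ has Levi subgroup $L(Y)$, and the product remains spherical. Doing this three times, we find an $S$-spherical variety $S/P_{I_1}\times S/P_{I_2}\times S/P_{I_3}$ with all $I_a\ne\emptyset$. Its dual slice at the base point is the kernel of the sum map $\mf u_{I_1}\oplus\mf u_{I_2}\oplus\mf u_{I_3}\to\mf s$. There the highest root occurs twice as a highest weight, which is impossible. This proves (i).

Every piece $Y$ is $H_Y$-spherical. Let $W$ be the product of the other pieces. By Lemma \ref{generic}, $Y$ is spherical under $L(W)$, and this Levi subgroup contains no shared factor. So (ii) follows from Proposition \ref{cut}.

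Now assume (i) and (ii). We show that sphericity is equivalent to (iii) and (iv). By Lemma \ref{replace} we may replace the pieces $Y$ by the $Y^\flat$, one at a time. We obtain a sum of line bundles over $\prod_S(S/P_I\times S/P_J)$, where $S$ runs over the shared factors and $I,J$ depend on $S$. The unshared simple factors now act trivially and can be dropped. The zero vector over the base point has parabolic stabilizer, with
$$\Gamma=Z\times\prod_SL_{I\cup J},\qquad N=\bigoplus_S(\mf u_I\cap\mf u_J)^*\ \oplus\ \bigoplus_Y\bigoplus_{\xi\in\Xi(Y)}\C_\xi .$$
By Lemma \ref{slice} the original action is spherical if and only if $N$ is $\Gamma$-spherical. If it is, each $S/P_I\times S/P_J$ is spherical, which is (iii). When (iii) holds, all the blocks of $N$ are in Table I, and the essential characters of $N$ are, up to sign, the $\Xi(I,J)$ and the $\Xi(Y)$. Characters of $\Gamma$ are independent on its connected centre exactly when they are independent on a maximal torus. So Theorem \ref{lin} says that $N$ is spherical if and only if (iv) holds.
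\end{proof}

\subsection{Products of Grassmannians and the flat factor}
\begin{proof}[Proof of Corollary \ref{grass}]
By the last sentence of Subsection \ref{typeA}, we may skip operation (a) and take the Grassmannians themselves as pieces. By hypothesis none is isolated. Each is in row 8, 9 or 10, and so has a single shared factor $\SL(n)$. By (i) we get $r=2$.

If $n=2$, both pieces are in row 9 or 10 and $I=J=\{1\}$. This is (3). If $n\ge3$, the sets $I$ of rows 9 and 10 have at least two elements. By Table II one piece must then be $Gr(j,n)$ with $2\le j\le n-2$, and the set of the other has at most two elements. In row 9 this means $m=1$ or $k=2$, so we obtain (1) and (2).

All these pairs are in Table II. Condition (iv) holds for $Z=\prod Z_Y$, because each $\Xi(Y)$ has at most one element, and that element is nonzero on $Z_Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
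Let $\varphi:\mf k\to{\rm Lie}\,\mathbb T$ be the projection and $\mf z$ the centre of $\mf k$, so that $\mf k=\mf k_0+\mf z$. At a generic point $(t,x)$ let $W$ be the tangent space of the $K$-orbit, and put $U=\mf k\cdot x$, $U_0=\mf k_0\cdot x$. Orthogonals refer to the K\"ahler form $\Omega$. The action on $M$ has an equivariant moment map, so $\mf z\cdot x\subset U^\perp$.

If $U_0$ is coisotropic, then $\mf z\cdot x\subset U_0^\perp\subset U_0$, hence $U=U_0$.

Suppose instead that $W$ is coisotropic, and let $v\in U_0^\perp$. The linear form $\xi\mapsto\Omega(\xi\cdot x,v)$ vanishes on $\mf k_0$, so it equals $\xi\mapsto-\Omega(\varphi(\xi),w)$ for some $w\in{\rm Lie}\,\mathbb T$. Then $(w,v)\in W^\perp\subset W$, and so $v\in U$. Hence $v$ is also orthogonal to $\mf z\cdot x$, that is, $v\in U^\perp$. Again $U=U_0$.

In both cases $W=\varphi(\mf k)\oplus U_0$, and this space is coisotropic if and only if both summands are.
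\end{proof}

\newpage
\section{Appendix}
\begin{center}{\bf Table I:} Blocks of spherical modules\end{center}
{\small
$$
\begin{array}{|c|c|c|}\hline
H'&\text{module}&\text{essential characters}\\ \hline\hline
\SL(p)\times\SL(q),\ \ p,q\ge1&\C^p\otimes\C^q&\beta\text{ if }p=q\\
\SL(p),\ \ p\ge4&\Lambda^2\C^p&\beta\text{ if $p$ is even}\\
\SL(p),\ p\ge2;\ \ \SO(p),\ p\ge3&S^2\C^p;\ \ \C^p&\beta\\
\Spin(7);\ \Spin(9);\ G_2;\ E_6&\C^8;\ \C^{16};\ \C^7;\ \C^{27}&\beta\\
\Sp(2p),\ p\ge2;\ \ \Spin(10)&\C^{2p};\ \ \C^{16}&\text{none}\\
\Sp(2p)\times\SL(q),\ \ p,q\ge2,\ \ p=2\text{ or }q\le3&\C^{2p}\otimes\C^q&\beta\text{ if }q\le4\\ \hline
\SL(p)\times\SL(q),\ \ p\ge2,\ q\ge1&\C^{p(*)}\oplus(\C^p\otimes\C^q)&
\begin{array}{ll}\beta&\text{if }p<q\\ \beta,\ \gamma&\text{if }p=q,\ q+1\\ \beta\mp\gamma&\text{if }p\ge q+2\end{array}\\ \hline
\SL(p),\ \ p\ge4&\C^{p(*)}\oplus\Lambda^2\C^p&
\begin{array}{ll}\gamma&\text{if $p$ is even}\\ \beta\pm\frac{p-1}2\gamma&\text{if $p$ is odd}\end{array}\\ \hline
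\Sp(2p),\ p\ge2;\ \ \Spin(8)&\C^{2p}\oplus\C^{2p};\ \ \C^8_+\oplus\C^8_-&\beta,\ \gamma\\ \hline
H_1\times\SL(2)\times H_2,\ \ H_i=\SL(U_i)\text{ or }\Sp(U_i)&(U_1\otimes\C^2)\oplus(\C^2\otimes U_2)&
\begin{array}{l}\beta\text{ unless }H_1=\SL(p),\ p\ge3\\ \gamma\text{ unless }H_2=\SL(p),\ p\ge3\end{array}\\ \hline
\end{array}
$$
The centre acts on the first summand by $\beta$ and on the second by $\gamma$. The upper sign refers to $\C^p$ and the lower one to $\C^{p*}$. We write $\Xi_{p,q}(\beta,\gamma)$ for the family given for $\C^p\oplus(\C^p\otimes\C^q)$; the formula is also valid for $p=1$.}

\begin{center}{\bf Table II:} Spherical double flag varieties\end{center}
{\footnotesize
$$
\begin{array}{|c|c|c|c|}\hline
G&I,\ J&\mf u_I\cap\mf u_J&\Xi(I,J)\\ \hline\hline
A_{n-1}&\{i\},\{j\},\ \ i\le j&\C^i\otimes\C^{n-j}&\w_i+\w_j\text{ if }i+j=n\\
&\{1\},\ \text{any }J&\text{the blocks of $L_J$ after the first}&\e_1-\e_{j+1}\text{ for }j\in J\text{ with }j+1\in J\cup\{n\}\\
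&\{2\},\{j,k\},\ \ 2\le j<k&\C^2\otimes(\C^{k-j}\oplus\C^{n-k})&\beta\text{ if }k-j\le2;\ \ \gamma\text{ if }n-k\le2\\
&\{i\},\{j,k\},\ \ 2\le i\le j=k-1&\C^i\oplus(\C^i\otimes\C^{n-k})&\Xi_{i,n-k}(\beta,\gamma)\\
&\{i\},\{j,k\},\ \ 2\le i\le j<k=n-1&\C^i\oplus(\C^i\otimes\C^{k-j})&\Xi_{i,k-j}(\gamma,\beta)\\
&\{i\},\{1,k\},\ \ 1<i<k&\C^{k-i}\oplus\C^{n-k}\oplus(\C^{n-k}\otimes\C^{i-1})&\Xi_{n-k,i-1}(\beta',\gamma');\ \ \e_1-\e_k\text{ if }k=i+1\\ \hline
B_l&\{1\},\{j\}&\C^{j-1}\oplus\C^{2l-2j+1}&\w_1;\ \ \w_2\text{ if }j=2\\
&\{l\},\{l\}&\C^l\oplus\Lambda^2\C^l&\w_l\\ \hline
C_l&\{1\},\{j\}&\C\oplus\C^{j-1}\oplus\C^{2l-2j}&\w_1;\ \ \w_2\text{ if }j=2\\
&\{l\},\{l\}&S^2\C^l&\w_l\\ \hline
D_l&\{1\},\{j\},\ \ j\le l-2&\C^{j-1}\oplus\C^{2l-2j}&\w_1;\ \ \w_2\text{ if }j=2\\
l\ge4&\{1\},\{l\}&\C^{l-1}&\text{none}\\
&\{1\},\{j,l\},\ \ j<l&\C^{j-1}\oplus\C^{l-j}\oplus(\C^{l-j})^*&\w_1;\ \ \w_2\text{ if }j=2;\ \ \e[j+1,l]\text{ if }j\ge l-2\\ \hline
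D_l&\{l\},\{l\}&\Lambda^2\C^l&\w_l\text{ if $l$ is even}\\
l\ge5&\{l\},\{l-1\}&\Lambda^2\C^{l-1}&\w_{l-1}+\w_l\text{ if $l$ is odd}\\
&\{l\},\{2\}&\C\oplus(\C^2\otimes\C^{l-2})&\w_2\\
&\{l\},\{3\}&\C^{3*}\oplus(\C^3\otimes\C^{l-3})&\w_3;\ \ \w_l\text{ if }l\le6\\
&\{l\},\{1,2\}&\C\oplus\C^{l-2}\oplus\C^{l-2}&\w_1,\ \w_2\\
&\{l\},\{1,l\}&\C^{l-1}\oplus\Lambda^2\C^{l-1}&\w_l\ (l\text{ even}),\ \ 2\w_l-\w_1\ (l\text{ odd})\\
&\{l\},\{l-1,l\}&\C^{l-1}\oplus\Lambda^2\C^{l-1}&\w_l\ (l\text{ even}),\ \ \w_{l-1}+\w_l\ (l\text{ odd})\\
&\{l\},\{1,l-1\}&\C\oplus\C^{l-2}\oplus\Lambda^2\C^{l-2}&\e_1+\e_l;\ \ \e[2,l-1]\ (l\text{ even}),\ \e[1,l-1]\ (l\text{ odd})\\ \hline
E_6&\{1\},\{1\}&\C^{16}&\text{none}\\
&\{1\},\{2\}&\C\oplus\Lambda^2\C^5&\w_2\\
&\{1\},\{3\}&\C^{5*}\oplus\Lambda^2\C^5&2\w_1-\w_3\\
&\{1\},\{5\}&\C^{4*}\oplus(\C^4\otimes\C^2)&2\w_1+\w_5\\
&\{1\},\{6\}&\C^8&\w_1+\w_6\\
&\{1\},\{1,6\}&\C^8_+\oplus\C^8_-&\w_1,\ \w_6\\ \hline
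E_7&\{7\},\{7\}&\C^{27}&\w_7\\
&\{7\},\{1\}&\C\oplus\C^{16}&\w_1\\
&\{7\},\{2\}&\C^{6*}\oplus\Lambda^2\C^6&\w_7\\ \hline
\end{array}
$$}
{\small
Pairs are listed up to order and diagram automorphisms, and the latter act on the last column too. The third column is obtained by listing the roots common to $\mf u_I$ and $\mf u_J$. The last column is then read from Table I, up to a change of basis of its rational span. We write $\e[a,b]$ for the mean of $\e_a,\dots,\e_b$, and
$$\beta=\e[1,i]-\e[j+1,k],\quad\gamma=\e[1,i]-\e[k+1,n],\quad\beta'=\e_1-\e[k+1,n],\quad\gamma'=\e[2,i]-\e[k+1,n].$$}

\end{document}
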